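\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nn}{\boldsymbol{n}}

\begin{document}

\title[Vanishing order for Robin problems]{A short proof of the sharp vanishing order estimate for Robin problems on $C^{1,1}$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Li and Wang on the vanishing order, at a boundary point, of solutions to second order elliptic equations with Robin boundary conditions on $C^{1,1}$ domains. The proof rests on one multiplier identity and a Carleman weight with zero conormal derivative. It treats sign-changing Robin potentials and arbitrarily large negative constant ones together, and it does not need the conormal vector to be Lipschitz. Unique continuation from the boundary then follows by a blow-up.
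\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real solutions of the elliptic equation
\[
\dv(ADu)=Vu\quad\text{in }\Omega\subset\bR^d,\qquad d\ge2,
\]
under the Robin condition
\[
ADu\cdot\nn=\eta u\quad\text{on }\p\Omega,
\]
where $\nn$ is the outer unit normal. The question is how fast a solution can vanish at a point of $\p\Omega$, in terms of the sizes of $V$ and $\eta$.

At interior points, Donnelly and Fefferman \cite{DF} bounded the vanishing order of a Laplace eigenfunction by a multiple of the square root of its eigenvalue. Differentiable potentials were studied by Kukavica \cite{K1}. The sharp bound, of order $\|V\|_{W^{1,\infty}}^{1/2}$, is due to Bakri \cite{Bak}, who used Carleman estimates, and to Zhu \cite{Z1}, who used a frequency function.

At the boundary, Adolfsson and Escauriaza \cite{AE} proved strong unique continuation for the Neumann problem on $C^{1,1}$ domains. Zhu \cite{Z2} found the sharp order for the Laplacian on smooth domains with $V$ and $\eta$ constant, by converting the Robin condition to a Neumann condition and reflecting. Li and Wang \cite{LW} proved it for variable $A$, $V$ and $\eta$. Theirs is the theorem reproved here.

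Several related results have appeared since. Li \cite{L1} allows rough potentials, without a bound on the order, and in \cite{L2} treats harmonic functions with zero Neumann data on $C^{1,\alpha}$ domains. Liu, Tian and Yang study Robin eigenfunctions of the Laplacian on $C^{1,1}$ domains. For a constant $\eta<0$ they use a harmonic lift, a reflection and a frequency function \cite{LTY1}. For rough $\eta$ they prove boundary Carleman estimates by tangential Fourier analysis \cite{LTY2}. These results do not contain the theorem of \cite{LW}.

We turn to the assumptions and the statements. Write $\Omega_r=\Omega\cap B_r$. A solution of
\begin{equation}\label{problem}
\begin{cases}
\dv(ADu)=Vu&\text{in }\Omega_2,\\
ADu\cdot\nn=\eta u&\text{on }\p\Omega\cap B_2
\end{cases}
\end{equation}
means a $W^{1,2}$ weak solution. Throughout, $A=(a_{ij})$ is symmetric and, for some $\lambda\in(0,1]$,
\begin{equation}\label{basic}
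\lambda I\le A\le\lambda^{-1}I,\qquad M:=\|V\|_{W^{1,\infty}}<\infty,\qquad M_\eta:=\|\eta\|_{W^{1,\infty}}<\infty.
\end{equation}

\begin{assumption}\label{ass}
The entries of $A$ belong to $W^{1,1}_{loc}(\Omega)$, and there is a positive nondecreasing function $\epsi$ such that
\[
|Da_{ij}(x)|\le\frac{\epsi(|x|)}{|x|}\quad\text{in }\Omega_1,\qquad I_\epsi:=\int_0^1\frac{\epsi(r)}r\,dr<\infty.
\]
\end{assumption}

Lipschitz matrices satisfy this with $\epsi(r)=Cr$. The main result is \cite[Theorem 1.2]{LW}.

\begin{theorem}\label{main}
Let $\Omega\in C^{1,1}$ and $0\in\p\Omega$, and let \eqref{basic} and Assumption \ref{ass} hold. There are $r_0\in(0,1)$ and $C$, depending only on $(d,\lambda,I_\epsi,\|\p\Omega\|_{C^{1,1}})$, with the following property. Let $u$ solve \eqref{problem}, let $0<r\le1/2$, and put
\[
N=\log\big(\|u\|_{L^2(\Omega_1)}/\|u\|_{L^2(\Omega_{r_0})}\big).
\]
\begin{enumerate}
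\item[(A)] One has
\[
\|u\|_{L^2(\Omega_r)}\ge r^{C(\sqrt M+M_\eta+N+1)}\|u\|_{L^2(\Omega_1)}.
\]
\item[(B)] If $\eta=-\eta_0<0$ is constant, then
\[
\|u\|_{L^2(\Omega_r)}\ge r^{C(\sqrt M+N+1)}\|u\|_{L^2(\Omega_1)}.
\]
\end{enumerate}
\end{theorem}

If $u=0$ in $\Omega_{r_0}$, the right-hand sides are read as zero. The version with averages stated in \cite{LW} follows with $R_0=1/2$, because $\Omega_r\subset\Omega_{1/2}\subset\Omega_1$. Theorem \ref{main} also leads quickly to the remaining results of that paper, \cite[Theorem 1.3 and Corollary 1.4]{LW}.

\begin{theorem}\label{bdry}
Let $\Omega\in C^{1,1}$ with $\Omega_2$ connected, let \eqref{basic} hold, and let $A$ be Lipschitz. If $u\not\equiv0$ solves \eqref{problem}, then $u|_{\p\Omega}$ does not vanish to infinite order at any point of $\p\Omega\cap B_2$, and its zero set in $\p\Omega\cap B_2$ has surface measure zero.
\end{theorem}

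\begin{remark}
The monotonicity of $\epsi$ is not written in \cite[Assumption 1.1]{LW}, but it is used there: the proofs of Lemmas 2.4 and 2.9 of that paper bound $\epsi(|x|)$ by $\epsi(r)$ throughout the half ball of radius $r$. We have made it explicit. A non-monotone $\epsi$ is covered here only through its least nondecreasing majorant. On the other hand, two conditions used in \cite{LW} are not needed. One is the hypothesis $A\nn\in\operatorname{Lip}(\p\Omega)$. The other is the bound $|A(x)-A(0)|\le C\epsi(|x|)$, which does not follow from Assumption \ref{ass}.
\end{remark}

The proof in \cite{LW} straightens the conormal field by three successive changes of variables. It then proves almost monotonicity of a frequency function in the style of \cite{GL,K2}, using two variation formulas and several weighted trace and Hardy inequalities. The resulting differential inequality is integrated to a doubling inequality, which is iterated, and the second variation is computed again for (B).

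The key step here is instead to construct one scalar function $\rho\approx|x|$ with zero conormal derivative. Multiplication by any function of $\rho$, whether a cutoff or a Carleman weight, preserves the Robin condition exactly. The vector field $\rho AD\rho$ is tangent to the boundary, so the usual interior computation produces just one boundary term. That term is at least $-CK\int_{\p\Omega}v^2$, where $K$ depends on the positive part and the gradient of $\eta$. Hence (A) and (B) have the same proof. The errors caused by $A$ are absorbed pointwise, and the only trace inequality used is the elementary \eqref{trace}.

The ingredients have precedents. The proof of a Carleman estimate by the Rellich identity, with a weight comparable to a power of the distance, follows Escauriaza and Vessella \cite{EV}; see also \cite{NRT,BV}. Integrating the potential by parts inside the estimate is the device of \cite{DF,Bak}, and R\"uland \cite{R} used it for boundary potentials. Adapting the weight to $A$ at each scale is an idea of Koch and Tataru \cite{KT}. The mollified extension of boundary data is standard, and is used for changes of variables in \cite{AE,LW}. The contribution of this paper is to combine them into a direct proof.

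Section \ref{sec-carl} proves the Carleman estimate on the half space. Section \ref{sec-main} deduces both parts of Theorem \ref{main}, and Section \ref{sec-bdry} proves Theorem \ref{bdry}.

\section{Carleman estimate on half space}\label{sec-carl}

Write $x=(x',x_d)$, $B_r^+=B_r\cap\{x_d>0\}$ and $\Gamma_r=B_r\cap\{x_d=0\}$. Let $D'$ be the gradient in $x'$, and put $Pu=\dv(ADu)-Vu$. In this section the problem is
\begin{equation}\label{half}
Pu=0\quad\text{in }B_1^+,\qquad ADu\cdot\nn=\eta u\quad\text{on }\Gamma_1.
\end{equation}
Here $A$ is symmetric, $\lambda I\le A\le\lambda^{-1}I$, and
\begin{equation}\label{hypA}
|DA(x)|\le\frac{\delta(|x|)}{|x|},\qquad I_\delta:=\int_0^1\frac{\delta(t)}t\,dt<\infty,
\end{equation}
with $\delta$ nondecreasing on $(0,\infty)$ and $\delta(t)\ge t$. The potentials are Lipschitz and satisfy, for some $K\ge1$,
\begin{equation}\label{hypV}
|V|+|DV|\le K^2,\qquad\eta\le K,\qquad|D'\eta|\le K+|\eta|.
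\end{equation}
No lower bound is imposed on $\eta$. The positive constants $c$, $C$, $R$ of this section depend only on $(d,\lambda,I_\delta)$.

\begin{proposition}\label{carleman}
There are $R\in(0,1)$, a function $\rho$ on $\overline{B_R^+}$, and a function $\sigma$ on $(0,\max\rho]$ such that
\begin{equation}\label{weight}
c|x|\le\rho\le C|x|,\qquad|D\rho|+\rho|D^2\rho|\le C,\qquad AD\rho\cdot\nn=0\ \text{ on }\Gamma_R\setminus\{0\},
\end{equation}
$c\le t\sigma'(t)\le1$, and the following holds. If $w\in W^{2,2}(B_R^+)$ vanishes near $0$ and near $\p B_R$, and $ADw\cdot\nn=\eta w$ on $\Gamma_R$, then
\begin{equation}\label{carl}
\tau^{3/2}\|e^{-\tau\sigma(\rho)}w\|_{L^2}\le C\|e^{-\tau\sigma(\rho)}Pw\|_{L^2}\qquad\text{for all }\tau\ge CK.
\end{equation}
\end{proposition}

\subsection{Some preliminaries}

The symbol $O(\delta)$ stands for a quantity bounded almost everywhere by $C\delta(C|x|)$. Monotonicity gives $\delta(t)\log(1/t)\le I_\delta$. Thus any such quantity is as small as we please on $B_R^+$, for $R$ depending only on $(d,\lambda,I_\delta)$. Gradient bounds of this kind are local Lipschitz bounds, so they pass to restrictions to the boundary.

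Integrals without a domain are over $B_1^+$, and $\Gamma=\Gamma_1$. If $v\in W^{1,2}(B_1^+)$ vanishes near $\p B_1$, integrating $D_d(v^2)$ gives
\begin{equation}\label{trace}
\int_\Gamma v^2\le2\int|v||Dv|.
\end{equation}
Let $u$ solve \eqref{half}, let $\zeta$ be a Lipschitz cutoff vanishing near $\p B_1$, and put $v=\zeta u$. Testing with $\zeta^2u$ and using \eqref{hypV} and \eqref{trace}, we get
\[
\int ADv\cdot Dv=\int u^2AD\zeta\cdot D\zeta-\int Vv^2+\int_\Gamma\eta v^2\le C\int u^2|D\zeta|^2+K^2\int v^2+2K\int|v||Dv|.
\]
This yields the Caccioppoli inequality
\begin{equation}\label{cacc}
\int\zeta^2|Du|^2\le C\int(|D\zeta|^2+K^2\zeta^2)u^2.
\end{equation}
We also use the standard regularity theorem: a weak solution of \eqref{half} is in $W^{2,2}$ near each point of $B_1^+\cup\Gamma_1$ around which $A$ and $\eta$ are Lipschitz and $V$ is bounded \cite[Chapter 4]{McL}. It applies at every point other than $0$.

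\subsection{A distance function with zero conormal derivative}

\begin{lemma}\label{dist}
For small $R$ there is a function $\rho$ satisfying \eqref{weight} such that $X=\rho AD\rho$ and $\mu=AD\rho\cdot D\rho$ satisfy
\[
|X|\le C|x|,\qquad DX=I+O(\delta),\qquad\mu=1+O(\delta),\qquad X\cdot D\mu=O(\delta).
\]
\end{lemma}

\begin{proof}
Call a $C^{1,1}$ function $\phi$ on a small closed half ball \emph{admissible} if $\phi(0)=0$, $D\phi(0)=0$ and $D^2\phi=A^{-1}+O(\delta)$. In that case $|D\phi|\le C|x|$. The product rule, \eqref{hypA} and integration along rays then give
\begin{equation}\label{adm}
D(AD\phi)=I+O(\delta),\qquad AD\phi=x+O(\delta)|x|.
\end{equation}

\textbf{Step (i)}: An admissible function. Put
\[
G(r)=\frac1{\log2}\int_r^{2r}A(te_d)^{-1}\,\frac{dt}t,\qquad\text{so that}\qquad rG'(r)=\frac{A(2re_d)^{-1}-A(re_d)^{-1}}{\log2}.
\]
By \eqref{hypA}, the oscillation of $A^{-1}$ on $\overline{B_{2r}^+}\setminus B_r$ is at most $C\delta(2r)$. Hence, with $r=|x|$,
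\[
|G(r)-A(x)^{-1}|+r|G'(r)|+r^2|G''(r)|=O(\delta).
\]
It follows that $\phi_0(x)=\frac12G(|x|)x\cdot x$ is admissible.

\textbf{Step (ii)}: Correcting the conormal derivative. On the boundary, put $b=(AD\phi_0\cdot e_d)/a_{dd}$. Since $x\cdot e_d=0$ there, \eqref{adm} and \eqref{hypA} give $b(0)=0$ and $D'b=O(\delta)$. Take a smooth $\theta$, compactly supported in the unit ball of $\bR^{d-1}$, with $\int\theta\,dz=1$, and set
\[
\psi(x)=x_d\int_{\bR^{d-1}}b(x'+x_dz)\theta(z)\,dz.
\]
Differentiating, and integrating by parts in $z$, we find
\[
D\psi(x)=\int_{\bR^{d-1}}b(x'+x_dz)\Theta(z)\,dz,\qquad\Theta=\big(-D\theta,\ \theta-\dv(z\theta)\big).
\]
Thus $D^2\psi=O(\delta)$. As $\Theta$ has integral $e_d$, we have $D\psi=be_d$ on the boundary. So $\phi=\phi_0-\psi$ is admissible, and $X:=AD\phi$ satisfies $X\cdot e_d=0$ on the boundary.

\textbf{Step (iii)}: Taking the square root. Let $g=X\cdot D\phi-2\phi$. Then
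\[
Dg=(DX)^TD\phi+(D^2\phi)X-2D\phi=O(\delta)|x|,\qquad\text{so}\qquad g=O(\delta)|x|^2.
\]
By \eqref{adm}, $X\cdot D\phi=A^{-1}X\cdot X$ is comparable to $|x|^2$ for small $R$. Hence so is $\phi$, and $\rho=\sqrt{2\phi}$ satisfies \eqref{weight} and $X=\rho AD\rho$. Finally $\mu=1+g/\rho^2$, which gives the two bounds involving $\mu$.
\end{proof}

\subsection{Proof of Proposition \ref{carleman}}

Take $\rho$, $X$, $\mu$ from Lemma \ref{dist}. Note that $X\cdot D\rho=\mu\rho$, and that $X$ is tangent to $\Gamma_R$. For a large $\Lambda$, define $m$ and $\sigma$ by
\[
m(t)=\exp\Big(\Lambda\int_0^t\frac{\delta(\Lambda s)}s\,ds\Big),\qquad\sigma'(t)=\frac1{t\,m(t)}.
\]
We write $m$ for $m(\rho)$. Then
\[
X\cdot Dm=\kappa m,\qquad\text{where}\quad\kappa=\mu\Lambda\delta(\Lambda\rho).
\]
Only finitely many terms $O(\delta)$ occur below, and their constants do not depend on $\Lambda$. Fix $\Lambda$ so large that each of them is at most $\kappa/2$ in absolute value, and that $\kappa\ge\rho$. Then decrease $R$ so that $\Lambda\rho$, $\kappa$ and $|X|$ are at most $1$ on $B_R^+$. We now have
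\begin{equation}\label{kappa}
|O(\delta)|\le\kappa/2,\qquad\rho\le\kappa\le1,\qquad1\le m\le e^{\Lambda I_\delta},\qquad|Dm|\le C\kappa/\rho.
\end{equation}
In particular $c\le t\sigma'(t)\le1$.

\textbf{Step (i)}: Conjugation. Put
\[
v=e^{-\tau\sigma(\rho)}w,\qquad F=e^{-\tau\sigma(\rho)}Pw,\qquad Tv=2X\cdot Dv+(d-2)v.
\]
The field $AD(\sigma(\rho))=X/(m\rho^2)$ is tangent to $\Gamma_R$, so $v\in W^{2,2}$ satisfies the same Robin condition as $w$. The divergence of this field is $(d-2-\kappa+O(\delta))/(m\rho^2)$. Therefore
\[
mF=mPv+\tau^2qv+\tau\rho^{-2}(Tv+ev),\qquad\text{where}\quad q=\frac\mu{m\rho^2},\quad|e|\le2\kappa.
\]
Multiply by $Tv$, integrate, and use the Robin condition. This gives
\begin{equation}\label{identity}
\int mF\,Tv=J_1+J_2+J_3+J_4,
\end{equation}
where
\begin{align*}
J_1&=-\int ADv\cdot D(m\,Tv),&J_2&=\tau^2\int qv\,Tv,\\
J_3&=\tau\int\rho^{-2}(Tv+ev)Tv,&J_4&=\int_\Gamma m\eta v\,Tv-\int mVv\,Tv.
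\end{align*}
We have $v\,Tv=X\cdot D(v^2)+(d-2)v^2$. The divergence of $X$ is $d+O(\delta)$, and that of $X|_\Gamma$ is $d-1+O(\delta)$. So for any $f$ that is Lipschitz on the support of $v$,
\begin{align}
\int fv\,Tv&=-\int\big[X\cdot Df+(2+O(\delta))f\big]v^2,\label{ibp1}\\
\int_\Gamma fv\,Tv&=-\int_\Gamma\big[X\cdot Df+(1+O(\delta))f\big]v^2.\label{ibp2}
\end{align}

\textbf{Step (ii)}: The principal terms. Let $E=ADv\cdot Dv$. Since $DX=I+O(\delta)$ and $|X||DA|=O(\delta)$, we have the Rellich identity
\[
ADv\cdot D(Tv)=X\cdot DE+(d+O(\delta))E=\dv(EX)+O(\delta)E.
\]
Multiply it by $m$ and integrate by parts; the boundary term vanishes because $X\cdot\nn=0$. By \eqref{kappa} and Young's inequality,
\[
J_1=\int(\kappa+O(\delta))mE-\int(ADv\cdot Dm)Tv\ge c\int\kappa|Dv|^2-C\int\rho^{-2}(Tv)^2.
\]
Next, $X\cdot Dq=-(2+\kappa+O(\delta))q$. So \eqref{ibp1} gives
\[
J_2=\tau^2\int(\kappa+O(\delta))qv^2\ge c\tau^2\int\kappa\rho^{-2}v^2.
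\]
Since $|e|\le2\kappa\le2$,
\[
J_3\ge\frac{3\tau}4\int\rho^{-2}(Tv)^2-C\tau\int\kappa\rho^{-2}v^2.
\]
For $\tau\ge C$, these three bounds add up to
\begin{equation}\label{principal}
J_1+J_2+J_3\ge c\,\mathcal E+\frac\tau2\int\rho^{-2}(Tv)^2,\qquad\text{where}\quad\mathcal E=\int\kappa\big(|Dv|^2+\tau^2\rho^{-2}v^2\big).
\end{equation}

\textbf{Step (iii)}: The potentials. By \eqref{ibp1} and \eqref{hypV}, $|\int mVv\,Tv|\le CK^2\int v^2$. By \eqref{ibp2},
\[
\int_\Gamma m\eta v\,Tv=-\int_\Gamma m\big[(1+\kappa+O(\delta))\eta+X\cdot D\eta\big]v^2.
\]
The coefficient of $\eta$ lies in $[1,3]$, and $X\cdot D\eta\le K+|\eta|$. Thus the bracket is at most $K$ where $\eta\le0$, and at most $5K$ where $\eta>0$. Now use \eqref{trace}, the inequality $2\tau|v||Dv|\le\rho|Dv|^2+\tau^2\rho^{-1}v^2$, and $\rho\le\kappa\le1$:
\[
J_4\ge-CK\int|v||Dv|-CK^2\int v^2\ge-C\Big(\frac K\tau+\frac{K^2}{\tau^2}\Big)\mathcal E.
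\]
For $\tau\ge CK$ this is absorbed by \eqref{principal}. The left side of \eqref{identity} is at most $\frac\tau2\int\rho^{-2}(Tv)^2+\frac C\tau\int F^2$. Hence
\[
\tau^3\int v^2\le\tau\mathcal E\le C\int F^2,
\]
which is \eqref{carl}.\qed

\section{Proof of Theorem \ref{main}}\label{sec-main}

In this section the constants depend only on $(d,\lambda,I_\epsi,\|\p\Omega\|_{C^{1,1}})$. With $D_T$ the tangential gradient and $\eta_+=\max\{\eta,0\}$, put
\begin{equation}\label{K}
K=1+\sqrt M+\|\eta_+\|_{L^\infty}+\|D_T\eta\|_{L^\infty}.
\end{equation}
Then $K\le C(1+\sqrt M+M_\eta)$ in case (A), and $K=1+\sqrt M$ in case (B).

\subsection{Flattening the boundary}\label{sec-flat}

A shear is enough. After a rotation, $\Omega$ is given near $0$ by $x_d>f(x')$, where $f\in C^{1,1}$ and $f(0)=0$. For a small $\ell>0$, let
\[
\Psi(y)=(\ell y',\ \ell y_d+f(\ell y')),\qquad S=\ell^{-1}D\Psi,\qquad\gamma(y')=(1+|Df(\ell y')|^2)^{1/2}.
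\]
Here $\det S=1$, and the Lipschitz constants of $S$, $S^{-1}$ and $\log\gamma$ are at most $C\ell$. Changing variables in the weak formulation shows that $\tilde u=u\circ\Psi$ solves \eqref{half} with the coefficients
\[
\tilde A=S^{-1}(A\circ\Psi)S^{-T},\qquad\tilde V=\ell^2\,V\circ\Psi,\qquad\tilde\eta=\ell\gamma\,\eta\circ\Psi.
\]
They satisfy, with $C$ independent of $\ell$,
\[
|\tilde V|+|D\tilde V|\le C\ell^2K^2,\qquad\tilde\eta\le C\ell K,\qquad|D'\tilde\eta|\le C\ell(K+|\tilde\eta|).
\]
Fix $\ell$ so small that \eqref{hypV} holds and $|\Psi(y)|\le|y|/2$ on $B_1^+$. The matrix $\tilde A$ is symmetric and uniformly elliptic. Since $|\Psi(y)|\ge c|y|$, it satisfies \eqref{hypA} with
\[
\delta(t)=C\big(t+\epsi(\tfrac12\min\{t,1\})\big),\qquad I_\delta\le C(1+I_\epsi).
\]
So Section \ref{sec-carl} applies to $\tilde u$.

\subsection{Three-ball inequality and proof of Theorem \ref{main}}

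\begin{proposition}\label{three}
There is $r_0\in(0,1)$ such that every solution of \eqref{problem} satisfies
\begin{equation}\label{3ball}
\|u\|_{L^2(\Omega_{r_0})}\le r^{-C\tau}\|u\|_{L^2(\Omega_r)}+e^{-c\tau}\|u\|_{L^2(\Omega_1)}
\end{equation}
for all $0<r\le1/2$ and $\tau\ge CK$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{carleman} to the flattened problem, whose operator we again call $P$. Fix $a\in(0,1/2]$ with $\{\rho\le5a\}\subset B_{R/2}$, and put $h(t)=\|\tilde u\|_{L^2(\{\rho<t\})}$. For $0<t\le a$, take a smooth $\chi$ that equals $1$ on $[2t,3a]$ and vanishes outside $[t,4a]$, with $s|\chi'(s)|+s^2|\chi''(s)|\le C$.

The function $w=\chi(\rho)\tilde u$ is in $W^{2,2}$, and by \eqref{weight} it satisfies the Robin condition. Moreover,
\[
Pw=2\chi'(\rho)\tilde AD\rho\cdot D\tilde u+\tilde u\dv\big(\chi'(\rho)\tilde AD\rho\big).
\]
This vanishes outside $\{t\le\rho\le2t\}$ and $\{3a\le\rho\le4a\}$. By \eqref{weight}, \eqref{hypA} and \eqref{cacc}, its $L^2$ norms on these two sets are at most $CKt^{-2}h(3t)$ and $CKh(5a)$. Since $\sigma$ is increasing, \eqref{carl} gives
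\[
\tau^{3/2}e^{-\tau\sigma(2a)}\big(h(2a)-h(2t)\big)\le CK\big(t^{-2}e^{-\tau\sigma(t)}h(3t)+e^{-\tau\sigma(3a)}h(5a)\big).
\]
We have $\sigma(2a)-\sigma(t)\le\log(1/t)$ and $\sigma(3a)-\sigma(2a)\ge c$. Hence, for $\tau\ge CK$,
\[
h(2a)\le2t^{-\tau-2}h(3t)+e^{-c\tau}h(5a).
\]
The map $\Psi$ is bi-Lipschitz with constant Jacobian. So there are $r_0$ and $C_1\ge1/a$ such that, for $t=r/C_1$,
\[
\Omega_{r_0}\subset\Psi(\{\rho<2a\}),\qquad\Psi(\{\rho<3t\})\subset\Omega_r,\qquad\Psi(\{\rho<5a\})\subset\Omega_1.
\]
As $r\le1/2$ and $\tau\ge1$, we have $2t^{-\tau-2}\le r^{-C\tau}$, and \eqref{3ball} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $N<\infty$. In \eqref{3ball} take $\tau=CK+(N+1)/c$. The last term is then at most $\frac12\|u\|_{L^2(\Omega_{r_0})}$, and so
\[
\|u\|_{L^2(\Omega_1)}=e^N\|u\|_{L^2(\Omega_{r_0})}\le2e^Nr^{-C\tau}\|u\|_{L^2(\Omega_r)}\le r^{-C'(K+N)}\|u\|_{L^2(\Omega_r)}.
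\]
By the bounds following \eqref{K}, this proves both (A) and (B).
\end{proof}

\section{Unique continuation from the boundary}\label{sec-bdry}

The argument is a blow-up version of the compactness arguments in \cite{AE,LW,L1}. It needs doubling only along a sequence of radii, and that follows from finite vanishing order. We also use interior unique continuation \cite{GL}: if $A$ is Lipschitz and $V$ is bounded, a solution on a connected open set that vanishes on a ball vanishes identically.

\begin{proof}[Proof of Theorem \ref{bdry}]
Suppose the theorem fails. Then at some $x_0\in\p\Omega\cap B_2$, either $u|_{\p\Omega}$ vanishes to infinite order, or its zero set has density one. Translate and dilate so that $x_0=0$ and \eqref{problem} still holds. By interior unique continuation, $N<\infty$.

Flatten the boundary as in Section \ref{sec-flat}, and drop the tildes. By Theorem \ref{main}, there is $k$ such that
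\[
H(r):=r^{-d/2}\|u\|_{L^2(B_r^+)}\ge r^k\qquad\text{for small }r.
\]
Hence $H(2r_j)\le2^{k+1}H(r_j)$ along some sequence $r_j\to0$. Otherwise iteration would give $H(2^{-j})=O(2^{-j(k+1)})$.

Put $u_j(x)=u(r_jx)/H(r_j)$. Then $\|u_j\|_{L^2(B_1^+)}=1$, and by \eqref{cacc} the $u_j$ are bounded in $W^{1,2}(B_1^+)$. A subsequence converges to some $U\ne0$, weakly in $W^{1,2}(B_1^+)$ and strongly in $L^2(B_1^+)$ and $L^2(\Gamma_1)$. The rescaled coefficients $A(r_jx)$, $r_j^2V(r_jx)$ and $r_j\eta(r_jx)$ tend uniformly to $A(0)$, $0$ and $0$. Therefore
\[
\int_{B_1^+}A(0)DU\cdot D\zeta=0\qquad\text{for all }\zeta\in C_c^\infty(B_1).
\]
Under either alternative at $x_0$, $u_j\to0$ in measure on $\Gamma_1$, so $U=0$ on $\Gamma_1$. The extension of $U$ by zero is then a weak solution of $\dv(A(0)DU)=0$ in $B_1$. It is analytic and vanishes on the lower half ball, which contradicts $U\ne0$.
\end{proof}

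\end{document}
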